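\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\Ms}{\mathfrak{M}_\sigma}
\numberwithin{equation}{section}

\begin{document}
\title[Fractional fast diffusion with measure data]{Fractional fast diffusion with measure data:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ruiz-Cases states that the fractional fast diffusion equation has exactly one nonnegative weighted solution for each nonnegative Radon measure of suitable growth. We give a simpler proof. The uniqueness part needs no potential theory, no dual problem and no regularity of solutions. We integrate the equation in time and then take a maximum in time. The result is a subsolution of an elliptic equation with absorption, which has to vanish. This argument applies to all nonnegative very weak solutions, for every $0<m<1$ and in every dimension.
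\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goal}
We consider nonnegative solutions of
\begin{equation}\label{E}\tag{E}
\partial_t u+(-\Delta)^{\sigma/2}u^m=0,\qquad x\in\RR^N,\quad 0<\sigma<2,\quad 0<m<1.
\end{equation}
Let $m_c=(N-\sigma)_+/N$, and let $\Ms$ be the class of nonnegative Radon measures that integrate $(1+|x|)^{-a}$ for some $a<N+\sigma/m$. The main theorem of Ruiz-Cases~\cite[Theorem~6.7]{RC} says that, if $N>\sigma$ and $m_c<m<1$, each $\mu\in\Ms$ is the initial trace of exactly one nonnegative \emph{weighted solution}, that is, a very weak solution with the same kind of growth. Our purpose is to prove this theorem by elementary means.

\subsection{Precedents}
The correspondence between nonnegative solutions and their initial measures was discovered by Widder~\cite{Wi} for the heat equation. For the fractional heat equation, see~\cite{BPSV,BSV}.

For local nonlinear diffusion, Pierre~\cite{Pi} obtained uniqueness with a finite measure as datum by combining a duality argument with fine properties of potentials. Herrero and Pierre~\cite{HP} treated fast diffusion with locally integrable data, and Dahlberg and Kenig~\cite{DK1} with Radon measures.

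In the fractional setting, the theory for integrable data is due to de Pablo, Quir\'os, Rodr\'iguez and V\'azquez~\cite{PQRV}, and existence for finite measures to V\'azquez~\cite{Va}. Bonforte and V\'azquez~\cite{BV} introduced weighted solutions and studied initial traces. Grillo, Muratori and Punzo~\cite{GMP} extended Pierre's method to the fractional equation with $m>1$. Recently, Boudaoud, de Pablo and Quir\'os~\cite{BPQ} adapted the uniqueness argument of~\cite{HP} to the range $m\le m_c$, for data that are functions.

The closest work is~\cite{RC}, which contains the only earlier proof of the theorem that we know of. Uniqueness is obtained there in two stages. The first treats energy solutions with finite mass by Pierre's method. It requires solving backward nonlocal problems with approximate coefficients, and the limit is identified by means of Riesz potentials, capacities and the Banach--Saks theorem. The second stage reduces the general case to the first, using a comparison principle for very weak solutions, the smoothing effect, positivity and H\"older estimates.

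\subsection{Main results}
We replace both stages by one direct argument. If $u$ and $v$ have the same trace, we show that
\[
S(x)=\max_{0\le t\le T}e^{-t}\Big(\int_0^t v^m(x,s)\,ds-\int_0^{t+\tau}u^m(x,s)\,ds\Big)_+
\]
satisfies $(-\Delta)^{\sigma/2}S+S^{1/m}\le0$ for almost every small $\tau>0$. This forces $S=0$. The new ingredient is Lemma~\ref{kato}, an inequality of Kato type for a maximum in time, whose proof uses only mollification and calculus in one variable.

The outcome is Theorem~\ref{unique}, which gives uniqueness among all nonnegative very weak solutions, weighted or not, for all $0<m<1$ and $N\ge1$. Together with a short existence proof it yields Theorem~\ref{main}. This is the theorem of~\cite{RC}, including the case $N\le\sigma$ left open there.

No result of~\cite{RC} is used. Apart from textbook analysis, uniqueness relies only on the positivity and decay of the fractional heat kernel. Existence relies, as in~\cite{RC}, on the theory for integrable data.

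Several ideas are borrowed. Integration in time goes back to Oleinik's uniqueness proof, see~\cite[Chapter~5]{VaBook}, and is central in~\cite{HP,BPQ}. The time shift $\tau$ comes from~\cite{Pi}, and also appears in~\cite{GMP,RC}. Mollification is combined with Jensen's inequality in~\cite{DK2}, for $m>1$. Subharmonicity of a supremum in time is a known device for maximal functions of diffusion flows~\cite{CS,BES}. The sections on traces and existence follow known methods, which are credited there.

\subsection{Outline of the paper}
Section~\ref{se:prel} fixes the notation and states the results we quote. Section~\ref{se:traces} deals with traces and puts the equation in integrated form. Existence is proved in Section~\ref{se:exist} and uniqueness in Section~\ref{se:unique}, which does not depend on Section~\ref{se:exist} until its last statement. Section~\ref{se:comments} discusses the scope of the method.

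\section{Preliminaries}\label{se:prel}

\subsection{On the fractional Laplacian}
Integrals without a domain are taken over $\RR^N$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\rho=\langle x\rangle^{-N-\sigma}$ and $L^1_w=L^1(\RR^N,w\,dx)$. With $J(x)=C_{N,\sigma}|x|^{-N-\sigma}$, the operator $L=(-\Delta)^{\sigma/2}$ is the limit as $r\to0$ of
\[
L_rf(x)=\int_{|x-y|>r}\big(f(x)-f(y)\big)J(x-y)\,dy .
\]
Indeed, for $f\in\cont^2\cap L^1_\rho$, Taylor's formula gives
\begin{equation}\label{taylor}
|Lf(x)-L_rf(x)|\le Cr^{2-\sigma}\sup_{B_r(x)}|D^2f| .
\end{equation}
Fix a smooth, radial, nonincreasing $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$, and put $\chi_R=\chi(\cdot/R)$.

\begin{Lemma}\label{test}
Let $\phi$ be smooth, and assume that either
\[
\text{\rm(a)}\quad|\phi|+|D\phi|+|D^2\phi|\le A\rho,\qquad\text{or}\qquad
\text{\rm(b)}\quad\phi=\langle x\rangle^{-a},\ a>N.
\]
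Then $|L\phi|+|L_r\phi|+|L(\chi_R\phi)|\le C\rho$ for all $r>0$ and $R\ge1$, where $C$ depends only on $N$, $\sigma$ and $A$ or $a$.
\end{Lemma}

\begin{proof}
Let $B$ be the ball of center $x$ and radius $\langle x\rangle/2$, in which $\langle y\rangle\ge\langle x\rangle/2$. For $0<s\le\langle x\rangle/2$, splitting the integral into $B_s(x)$, $B\setminus B_s(x)$ and $\RR^N\setminus B$ gives
\[
|L_r\phi(x)|\le Cs^{2-\sigma}\sup_B|D^2\phi|+Cs^{-\sigma}\sup_B|\phi|+C\rho(x)\|\phi\|_1 .
\]
Take $s=1/2$ in case (a) and $s=\langle x\rangle/2$ in case (b). The functions $\chi_R\phi$ obey the same bounds as $\phi$, uniformly in $R$.
\end{proof}

For $h\in L^1_\rho$ we can thus define $Lh$ as the distribution $\phi\mapsto\int hL\phi$. Moreover, $\int hL(\chi_R\phi)\to\int hL\phi$ as $R\to\infty$ for $\phi$ as in the lemma. Nonnegative functions of this kind may therefore be used as test functions below, since the other terms converge monotonically.

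Fix a probability density $\eta\in\cont_c^\infty(B_1)$. The subscripts $\varepsilon,\nu\in(0,1]$ denote mollification in space, $f_\varepsilon=\varepsilon^{-N}\eta(\cdot/\varepsilon)*f$. Since $\rho(x+y)\le C\rho(x)$ for $|y|\le1$, mollification is uniformly bounded on $L^1_\rho$. For $f\in L^1_\rho$ we have $f_\varepsilon\to f$ in $L^1_\rho$, and $L(f_\varepsilon)=(Lf)_\varepsilon$ at every point.

The fractional heat kernel $P_t(x)=t^{-N/\sigma}P_1(t^{-1/\sigma}x)$ has Fourier transform $e^{-t|\xi|^\sigma}$. It is a probability density, and by~\cite{BG},
\begin{equation}\label{heat}
0<P_1\le C\rho .
\end{equation}

\subsection{On the concepts of solution}
All solutions in this paper are nonnegative. Let $0<T_0\le\infty$ and
\[
\varTheta=\{\langle x\rangle^{-a}:N<a<N+\sigma/m\}.
\]
These weights are comparable to those of~\cite{RC}, so they define the same spaces. A nonnegative Radon measure belongs to $\Ms$ if and only if it integrates some $\vartheta\in\varTheta$.

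\begin{Definition}
A function $0\le u\in L^1_{\rm loc}(\RR^N\times(0,T_0))$ is a \emph{very weak solution} of~\eqref{E} if $u^m\in L^1_{\rm loc}((0,T_0);L^1_\rho)$ and
\[
\int_0^{T_0}\!\!\int\big(u\,\partial_t\zeta-u^mL\zeta\big)=0\qquad\text{for all }\zeta\in\cont_c^\infty(\RR^N\times(0,T_0)).
\]
It is a \emph{weighted solution} if also $u\in L^1_{\rm loc}((0,T_0);L^1_\vartheta)$ for some $\vartheta\in\varTheta$. It has \emph{initial trace} $\mu$ if $\operatorname*{ess\,lim}_{t\to0}\int u(t)\phi=\int\phi\,d\mu$ for all $\phi\in\cont_c(\RR^N)$.
\end{Definition}

The condition $a<N+\sigma/m$ says exactly that $(\rho\vartheta^{-m})^{1/(1-m)}$ is integrable. As in~\cite{BV}, it is used through H\"older's inequality: for $f\ge0$ and measurable $E\subset\RR^N$,
\begin{equation}\label{holder}
\int_Ef^m\rho\le\Big(\int f\vartheta\Big)^m\Big(\int_E(\rho\vartheta^{-m})^{\frac1{1-m}}\Big)^{1-m}.
\end{equation}

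\subsection{On integrable data}
The following is needed only for existence.

\begin{Theorem}[\cite{PQRV}]\label{L1}
Let $m_c<m<1$. For each $0\le f\in L^1(\RR^N)$ there is a unique weak energy solution $u\in\cont([0,\infty);L^1)$ with $u(0)=f$. It is a very weak solution and conserves mass. The map $f\mapsto u(t)$ is an order-preserving contraction in $L^1$. If $\|f\|_1\le\Lambda$ and $s,t\ge\tau>0$, then, with $C=C(\tau,\Lambda,m,N,\sigma)$,
\begin{equation}\label{L1est}
\|u(t)\|_\infty\le C,\quad\|u(t)-u(s)\|_1\le C|t-s|,\quad\int_\tau^\infty\|(-\Delta)^{\sigma/4}u^m\|_2^2\le C .
\end{equation}
\end{Theorem}

See~\cite[Theorems~2.1 and~2.2]{PQRV}. The first bound in~\eqref{L1est} is the smoothing effect. The second is the estimate of B\'enilan and Crandall~\cite{BC}: the solution with datum $\lambda f$ is $\lambda u(x,\lambda^{m-1}t)$, so contraction gives $\|u(\lambda^{m-1}t)-u(t)\|_1\le2|\lambda-1|\Lambda$. The third is the energy inequality, which bounds the integral by $\int u^{m+1}(\tau)$.

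\section{Existence of initial traces}\label{se:traces}

Given solutions $u$ and $v$, we always write
\[
U(t)=\int_0^tu^m(s)\,ds,\qquad V(t)=\int_0^tv^m(s)\,ds .
\]
The next result is a variant of~\cite[Theorem~7.2]{BV}, with the local mass bounded as in~\cite{HP}.

\begin{Theorem}\label{trace}
Let $0<m<1$ and let $u$ be a very weak solution. Then $u$ has an initial trace $\mu$, a nonnegative Radon measure. For all $T<T_0$ and $R>0$,
\begin{equation}\label{uptozero}
u\in L^\infty((0,T);L^1(B_R)),\qquad u^m\in L^1((0,T);L^1_\rho),
\end{equation}
and, for almost every $t\in(0,T_0)$,
\begin{equation}\label{integrated}
u(t)+LU(t)=\mu\qquad\text{in }\mathcal D'(\RR^N).
\end{equation}
If $u$ is a weighted solution, then $\mu\in\Ms$.
\end{Theorem}

\begin{proof}
We consider only times that are Lebesgue points of $t\mapsto u(t)\in L^1(B_R)$ for every $R$. Almost all times are of this kind. For two of them, $s<t$, the equation gives
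\begin{equation}\label{twotimes}
\int u(s)\phi=\int u(t)\phi+\int_s^t\!\!\int u^mL\phi,\qquad\phi\in\cont_c^\infty(\RR^N).
\end{equation}
Fix $t>T$ and take $\phi=\chi_R^q$ with an integer $q\ge1/(1-m)$. By convexity, as in~\cite{CC}, $L\phi\le q\chi_R^{q-1}L\chi_R\le C\phi^m$. Hence $\int u^mL\phi\le C(1+\int u\phi)$, and Gronwall's lemma bounds $\int u(s)\phi$ for $0<s<t$. This is the first part of~\eqref{uptozero}.

Outside $B_2$ we have $L\chi=-J*\chi\le-c\rho$ with $c>0$. So~\eqref{twotimes} with $\phi=\chi$ gives
\[
c\int_s^t\!\!\int u^m\rho\le\int u(t)\chi+C\int_s^t\!\!\int_{B_2}(1+u),
\]
and the second part of~\eqref{uptozero} follows.

We can now let $s\to0$ in~\eqref{twotimes}. The functions $u(s)$ tend to a nonnegative distribution, that is, to a Radon measure $\mu$, and~\eqref{integrated} holds. By~\eqref{uptozero}, the convergence extends to test functions in $\cont_c(\RR^N)$. For the last assertion, test~\eqref{integrated} with $\vartheta$.
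\end{proof}

\section{Existence of solutions with measure data}\label{se:exist}

We mollify the datum as in~\cite[Theorem~4.1]{Va}, and then take a monotone limit as in~\cite[Theorem~3.1]{BV} and~\cite{RC}. The approximations are ordered from the start, so no comparison principle for measure data is required.

\begin{Theorem}\label{exist}
Let $m_c<m<1$, $\vartheta\in\varTheta$, and let $\mu\ge0$ satisfy $\int\vartheta\,d\mu<\infty$. There is a weighted solution $u\in\cont((0,\infty);L^1_\vartheta)$ such that $\lim_{t\to0}\int u(t)\phi=\int\phi\,d\mu$ for all $\phi\in\cont_c(\RR^N)$.
\end{Theorem}

\begin{proof}
Let $u_{k,n}$ be the solution of Theorem~\ref{L1} with datum $(\mathbf 1_{B_k}\mu)_\varepsilon$, $\varepsilon=1/n$. Then $u_{k,n}\le u_{k+1,n}$, and by continuity $u_{k,n}$ satisfies~\eqref{integrated}, with its own datum, for every $t$. Testing with $\vartheta$ and using Lemma~\ref{test} and~\eqref{holder}, we find that $y(t)=\int u_{k,n}(t)\vartheta$ satisfies $y(t)\le C\int\vartheta\,d\mu+C\int_0^ty^m$. Therefore
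\begin{equation}\label{weighted}
\int u_{k,n}(t)\vartheta\le C_T\qquad\text{for }0<t<T\text{ and all }k,n.
\end{equation}

Fix $k$. For $t\ge\tau>0$, the estimates~\eqref{L1est} bound $u_{k,n}^m$ and control its translations in time and in space, uniformly in $n$. By the Fr\'echet--Kolmogorov theorem, a subsequence of $u_{k,n}^m$, and hence of $u_{k,n}$, converges in $L^1_{\rm loc}(\RR^N\times(0,\infty))$. We choose a diagonal subsequence that works for all $k$. By the Lipschitz bound in~\eqref{L1est}, $u_{k,n}(t)\to u_k(t)$ in $L^1_{\rm loc}(\RR^N)$ for every $t>0$, with $u_k\in\cont((0,\infty);L^1)$. The $u_k$ increase with $k$ and satisfy~\eqref{weighted}. Thus $u_k(t)\uparrow u(t)$ in $L^1_\vartheta$ for every $t>0$, and $u$ satisfies~\eqref{weighted} too.

In both limits the $m$-th powers converge in $L^1((0,T);L^1_\rho)$. Indeed, by~\eqref{holder} and~\eqref{weighted} they are bounded in $L^1_\rho$ and have uniformly small tails, so dominated convergence in $t$ applies. Hence $u(t)+LU(t)=\mu$ for every $t>0$. This identity and~\eqref{weighted} show that $u$ is a weighted solution and that it takes the datum as stated.

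Finally, $\int u(t)\vartheta=\int\vartheta\,d\mu-\int U(t)L\vartheta$ is continuous in $t$. By Dini's theorem, $\int(u-u_k)(t)\vartheta\to0$ locally uniformly in $t>0$, so $u\in\cont((0,\infty);L^1_\vartheta)$.
\end{proof}

\section{Uniqueness}\label{se:unique}

Let $p=1/m>1$ and $0<T<\infty$. Let $X=W^{1,1}((0,T);L^1_\rho)$ be the space of functions $Z(x,t)=Z(x,0)+\int_0^t\partial_tZ(x,s)\,ds$ with finite norm
\[
\|Z\|_X=\|Z(0)\|_{L^1_\rho}+\int_0^T\|\partial_tZ\|_{L^1_\rho}\,dt .
\]
For $Z\in X$ we have $Z_\nu\to Z$ in $X$. We define
\[
Z^*(x)=\max_{0\le t\le T}e^{-t}Z_+(x,t).
\]
Since $|Z^*-Y^*|\le\max_t|Z-Y|$,
\begin{equation}\label{lip}
\|Z^*-Y^*\|_{L^1_\rho}\le\|Z-Y\|_X .
\end{equation}

We first describe the argument for smooth solutions $u,v$ with the same datum. The function $W=V-U$ satisfies $LW=u-v$ and $\partial_tW=v^m-u^m\le(v-u)_+^m$. Hence
\[
LW+(\partial_tW)^p\le0\qquad\text{wherever }\partial_tW>0 .
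\]
Suppose that $W^*(x)>0$ and that the maximum is attained at time $t$. Then $\partial_tW\ge W>0$ at $(x,t)$, and $W^*$ touches $e^{-t}W(\cdot,t)$ from above at $x$. At that point,
\[
LW^*+(W^*)^p\le e^{-t}(LW+W^p)\le0 .
\]
A Liouville theorem then gives $W^*=0$.

For very weak solutions this reasoning fails, because the maximizing points may form a null set of space-time. We will instead average over the times at which $e^{-t}W(x,t)$ sets a new record close to its maximum.

\subsection{Auxiliary results}

\begin{Lemma}[Kato inequality for the maximum in time]\label{kato}
Let $Z\in X$ and $0\le g\in L^1_{\rm loc}(\RR^N)$. Assume that
\begin{enumerate}
\item[(i)] $Z(0)\le0$;
\item[(ii)] on each cylinder $B_R\times(0,T)$, $\partial_tZ$ is bounded above and $LZ$ is an integrable function;
\item[(iii)] $LZ+(\partial_tZ)^p\le g$ almost everywhere on $\{\partial_tZ>0\}$.
\end{enumerate}
Then $LZ^*+(Z^*)^p\le g$ in $\mathcal D'(\RR^N)$.
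\end{Lemma}

\begin{proof}
Fix $0\le\phi\in\cont_c^\infty(\RR^N)$ with support $K$. Put $Y=Z_\nu$ and $S=Y^*\in L^1_\rho$. The function $Y$ is continuous, it is absolutely continuous in $t$ for every $x$, and $D_x^2Y$ is bounded on bounded sets. We first prove that
\begin{equation}\label{key}
\int SL\phi+\int(S-\phi)_+^p\,\phi\le\int g\phi+\frac12\int\phi L\phi+\mathcal R(Y),
\end{equation}
where
\[
\mathcal R(Y)=\int_0^T\!\!\int_K(\partial_tY-Y_+)_+\,\big(LY+Y_+^p-g\big)_+ .
\]

\smallskip\noindent\emph{Step 1: the running maximum.} Define
\[
M(x,t)=\max\Big\{(S-\phi)_+(x),\ \max_{0\le s\le t}e^{-s}Y(x,s)\Big\}.
\]
This function is nondecreasing and absolutely continuous in $t$. We have $M(0)=(S-\phi)_+$ by (i), and $M(T)=S$. Consequently,
\begin{equation}\label{mass}
\int_0^T\partial_tM\,dt=\min\{S,\phi\}\le\phi,\qquad\int_0^TM^p\,\partial_tM\,dt\ge(S-\phi)_+^p\,\phi .
\end{equation}
In particular, $\partial_tM=0$ for $x\notin K$.

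Consider a point $(x,t)$, $0<t<T$, at which $M$ and $Y$ are differentiable in time and $\partial_tM>0$. There $M=e^{-t}Y$, since otherwise $M(x,\cdot)$ would be constant just after $t$. So $Y(x,t)\ge0$, and the nonnegative function $M-e^{-t}Y$ has a global minimum at $(x,t)$. Minimality in $t$ and in $x$ give, respectively,
\begin{gather*}
\partial_tM=e^{-t}(\partial_tY-Y)\le(\partial_tY-Y_+)_+,\\
L_rM+M^p\le e^{-t}\big(L_rY+Y_+^p\big)\le g+\big(L_rY+Y_+^p-g\big)_+ .
\end{gather*}
Multiply the second line by $\partial_tM$ and integrate. By the first line and~\eqref{mass},
\begin{equation}\label{step1}
\int_0^T\!\!\int\partial_tM\,L_rM+\int(S-\phi)_+^p\,\phi\le\int g\phi+\mathcal R_r(Y),
\end{equation}
where $\mathcal R_r$ is $\mathcal R$ with $L_r$ in place of $L$.

\smallskip\noindent\emph{Step 2: the first term is an exact derivative.} Write $\delta f=f(x)-f(y)$ and $d\pi=\mathbf 1_{\{|x-y|>r\}}J(x-y)\,dx\,dy$. By~\eqref{mass} and $0\le M\le S$,
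\[
\int_0^T\!\!\iint\partial_tM(x,t)\,|\delta M|\,d\pi\,dt\le\iint\phi(x)\big(S(x)+S(y)\big)\,d\pi<\infty .
\]
We may therefore symmetrize in $x,y$ and integrate first in time. The positive part is $1$-Lipschitz, so $|\delta M(0)|\le|\delta S-\delta\phi|$. Hence
\begin{align*}
\int_0^T\!\!\int\partial_tM\,L_rM
&=\frac12\iint\!\int_0^T\delta M\,\partial_t(\delta M)\,dt\,d\pi
=\frac14\iint\big[(\delta S)^2-(\delta M(0))^2\big]\,d\pi\\
&\ge\frac14\iint\big[2\,\delta S\,\delta\phi-(\delta\phi)^2\big]\,d\pi
=\int SL_r\phi-\frac12\int\phi L_r\phi .
\end{align*}
Insert this in~\eqref{step1} and let $r\to0$. By~\eqref{taylor}, $L_rY\to LY$ uniformly on $K\times[0,T]$. Also $L_r\phi\to L\phi$, with $|L_r\phi|\le C\rho$. This proves~\eqref{key}.

\smallskip\noindent\emph{Step 3: removing the mollification.} As $\nu\to0$, the functions $Z_\nu$, $\partial_tZ_\nu$ and $LZ_\nu=(LZ)_\nu$ converge in $L^1(K\times(0,T))$ to $Z$, $\partial_tZ$ and $LZ$. By (i) and (ii), the first two are bounded above on this set, uniformly in $\nu$. Thus the first factor in $\mathcal R(Z_\nu)$ is uniformly bounded and converges in measure, while the second converges in $L^1$. It follows that $\mathcal R(Z_\nu)\to\mathcal R(Z)$. Now $\mathcal R(Z)=0$, because (iii) gives $LZ+Z_+^p\le g$ almost everywhere on $\{\partial_tZ>Z_+\}$.

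By~\eqref{lip}, $(Z_\nu)^*\to Z^*$ in $L^1_\rho$, and these functions are uniformly bounded on $K$. So~\eqref{key} yields
\[
\int Z^*L\phi+\int(Z^*-\phi)_+^p\,\phi\le\int g\phi+\frac12\int\phi L\phi .
\]
To conclude, replace $\phi$ by $\kappa\phi$, divide by $\kappa>0$ and let $\kappa\to0$.
\end{proof}

The Liouville theorem we need is a fractional version of a lemma of Brezis~\cite{Br}. We prove it by the blow-up argument of Kaplan and Fujita~\cite{Ka,Fu}.

\begin{Lemma}\label{liouville}
If $0\le S\in L^1_\rho\cap L^p_{\rm loc}$ and $LS+S^p\le0$ in $\mathcal D'(\RR^N)$, then $S=0$.
\end{Lemma}

\begin{proof}
The functions $\psi(t)=P_t*\eta$ are positive probability densities, and $\partial_t\psi=-L\psi$. Letting the derivatives fall on $\eta$, we see from~\eqref{heat} that they satisfy condition (a) of Lemma~\ref{test}, locally uniformly in $t>0$. Hence $y(t)=\int S\psi(t)$ is finite and differentiable on $(0,\infty)$. By Jensen's inequality,
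\[
y'=-\int SL\psi\ge\int S^p\psi\ge y^p .
\]
If $S\ne0$, then $y>0$, and $y$ blows up in finite time since $p>1$. This is impossible.
\end{proof}

\subsection{Main results}
To apply Lemma~\ref{kato} we need an upper bound on the time derivative, which we get by mollifying $v$ only. This leaves an error $\mu_\varepsilon-\mu$, which need not be small in total variation. A time shift exchanges it for $u_\varepsilon(\tau)-u(\tau)$, which is small in $L^1_{\rm loc}$.

\begin{Theorem}\label{unique}
Let $N\ge1$, $0<\sigma<2$ and $0<m<1$. Two nonnegative very weak solutions of~\eqref{E} in $\RR^N\times(0,T_0)$ with the same initial trace coincide almost everywhere.
\end{Theorem}

\begin{proof}
Let $u,v$ be the solutions and $\mu$ their trace. Take $\tau>0$ at which~\eqref{integrated} holds for $u$, and $T>0$ with $T+\tau<T_0$. For $0\le t\le T$ define
\[
Z^\varepsilon(t)=V_\varepsilon(t)-U(t+\tau)+U(\tau)-U_\varepsilon(\tau),\qquad g^\varepsilon=|u_\varepsilon(\tau)-u(\tau)| .
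\]
Then $Z^\varepsilon\in X$ by~\eqref{uptozero}, and $Z^\varepsilon(0)=-U_\varepsilon(\tau)\le0$. When~\eqref{integrated} is applied to the four terms, $\mu$ and $\mu_\varepsilon$ cancel, and we get
\[
LZ^\varepsilon(t)=u(t+\tau)-v_\varepsilon(t)+u_\varepsilon(\tau)-u(\tau).
\]
By Jensen's inequality and the subadditivity of $s\mapsto s^m$,
\[
\partial_tZ^\varepsilon(t)=(v^m)_\varepsilon(t)-u^m(t+\tau)\le v_\varepsilon(t)^m-u^m(t+\tau)\le\big(v_\varepsilon(t)-u(t+\tau)\big)_+^m .
\]
By~\eqref{uptozero}, $v_\varepsilon$ is bounded on each $B_R\times(0,T)$, so hypothesis (ii) of Lemma~\ref{kato} holds. Where $\partial_tZ^\varepsilon>0$, the two formulas give
\[
(\partial_tZ^\varepsilon)^p\le v_\varepsilon(t)-u(t+\tau)\le g^\varepsilon-LZ^\varepsilon,
\]
which is hypothesis (iii). Therefore $S^\varepsilon=(Z^\varepsilon)^*$ satisfies $LS^\varepsilon+(S^\varepsilon)^p\le g^\varepsilon$.

As $\varepsilon\to0$, we have $g^\varepsilon\to0$ in $L^1_{\rm loc}$, and $Z^\varepsilon$ converges in $X$ to $W(t)=V(t)-U(t+\tau)$. By~\eqref{lip}, $S^\varepsilon\to W^*$ in $L^1_\rho$. Fatou's lemma then gives $W^*\in L^p_{\rm loc}$ and $LW^*+(W^*)^p\le0$. By Lemma~\ref{liouville}, $W^*=0$, that is,
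\[
V(t)\le U(t+\tau)\qquad\text{for }0\le t\le T.
\]
Letting $\tau\to0$ we get $V(t)\le U(t)$ for all $t<T_0$. By symmetry $U=V$, and differentiating in time gives $u=v$.
\end{proof}

\begin{Theorem}\label{main}
Let $N\ge1$, $0<\sigma<2$, $m_c<m<1$ and $\mu\in\Ms$. Then~\eqref{E} has exactly one nonnegative weighted solution with initial trace $\mu$. It is defined for all $t>0$, and it belongs to $\cont((0,\infty);L^1_\vartheta)$ for every $\vartheta\in\varTheta$ with $\int\vartheta\,d\mu<\infty$. Every nonnegative weighted solution arises in this way.
\end{Theorem}

\begin{proof}
Existence and continuity are given by Theorem~\ref{exist}, uniqueness by Theorem~\ref{unique}, and the last assertion by Theorem~\ref{trace}.
\end{proof}

\section{Comments and possible extensions}\label{se:comments}

\textsc{Solutions that are not weighted:} It is asked in~\cite{RC} whether the theory extends to all very weak solutions. Theorems~\ref{trace} and~\ref{unique} show that it does as far as traces and uniqueness are concerned. In particular, for $m>m_c$ a nonnegative very weak solution is weighted if and only if its trace lies in $\Ms$. We do not determine which measures outside $\Ms$ are traces.

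\textsc{The range $m\le m_c$:} The condition $m>m_c$ enters only through Theorem~\ref{L1}. For smaller $m$ each measure is the trace of at most one solution, and we make no claim about existence.

\textsc{Sign and concavity:} The proof of Theorem~\ref{unique} depends on the concavity of $s\mapsto s^m$ on $[0,\infty)$. It does not cover sign-changing solutions. Nor does it cover $m>1$, where the duality method of~\cite{GMP,RC} applies to finite measures.

\begin{thebibliography}{99}

\bibitem{BPSV} B. Barrios, I. Peral, F. Soria, E. Valdinoci, \emph{A Widder's type theorem for the heat equation with nonlocal diffusion}, Arch. Ration. Mech. Anal. 213 (2014), 629--650.

\bibitem{BC} Ph. B\'enilan, M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BG} R. M. Blumenthal, R. K. Getoor, \emph{Some theorems on stable processes}, Trans. Amer. Math. Soc. 95 (1960), 263--273.

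\bibitem{BSV} M. Bonforte, Y. Sire, J. L. V\'azquez, \emph{Optimal existence and uniqueness theory for the fractional heat equation}, Nonlinear Anal. 153 (2017), 142--168.

\bibitem{BV} M. Bonforte, J. L. V\'azquez, \emph{Quantitative local and global a priori estimates for fractional nonlinear diffusion equations}, Adv. Math. 250 (2014), 242--284.

\bibitem{BES} S. Bortz, M. Egert, O. Saari, \emph{Sobolev contractivity of gradient flow maximal functions}, arXiv:1910.13150.

\bibitem{BPQ} M.-E.-M. Boudaoud, A. de Pablo, F. Quir\'os, \emph{Fractional very fast diffusion equations in Lebesgue spaces: well-posedness and smoothing effects}, arXiv:2609.12703.

\bibitem{Br} H. Brezis, \emph{Semilinear equations in $\RR^N$ without condition at infinity}, Appl. Math. Optim. 12 (1984), 271--282.

\bibitem{CS} E. Carneiro, B. F. Svaiter, \emph{On the variation of maximal operators of convolution type}, J. Funct. Anal. 265 (2013), 837--865.

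\bibitem{CC} A. C\'ordoba, D. C\'ordoba, \emph{A pointwise estimate for fractionary derivatives with applications to partial differential equations}, Proc. Natl. Acad. Sci. USA 100 (2003), 15316--15317.

\bibitem{DK1} B. E. J. Dahlberg, C. E. Kenig, \emph{Non-negative solutions to fast diffusions}, Rev. Mat. Iberoamericana 4 (1988), 11--29.

\bibitem{DK2} B. E. J. Dahlberg, C. E. Kenig, \emph{Weak solutions of the porous medium equation}, Trans. Amer. Math. Soc. 336 (1993), 711--725.

\bibitem{Fu} H. Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.

\bibitem{GMP} G. Grillo, M. Muratori, F. Punzo, \emph{Fractional porous media equations: existence and uniqueness of weak solutions with measure data}, Calc. Var. Partial Differential Equations 54 (2015), 3303--3335.

\bibitem{HP} M. A. Herrero, M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

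\bibitem{Ka} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. 16 (1963), 305--330.

\bibitem{PQRV} A. de Pablo, F. Quir\'os, A. Rodr\'iguez, J. L. V\'azquez, \emph{A general fractional porous medium equation}, Comm. Pure Appl. Math. 65 (2012), 1242--1284.

\bibitem{Pi} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.

\bibitem{RC} J. Ruiz-Cases, \emph{Fractional fast diffusion with initial data a Radon measure}, arXiv:2503.14296.

\bibitem{VaBook} J. L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford Univ. Press, 2007.

\bibitem{Va} J. L. V\'azquez, \emph{Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type}, J. Eur. Math. Soc. 16 (2014), 769--803.

\bibitem{Wi} D. V. Widder, \emph{Positive temperatures on an infinite rod}, Trans. Amer. Math. Soc. 55 (1944), 85--95.

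\end{thebibliography}

\end{document}
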